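\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\con}{conv}
\DeclareMathOperator{\cgr}{cgr}
\DeclareMathOperator{\bis}{b}
\DeclareMathOperator{\Post}{Post}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\Fam}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}[1]{\stackrel{#1}{\to}}
\newcommand{\Btr}[1]{\stackrel{#1}{\mapsto}}
\newcommand{\Str}[1]{\stackrel{#1}{\Rightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cNP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\cEXP}{\mathsf{EXPTIME}}
\newcommand{\bP}{\beta_2\mathsf{P}}
\newcommand{\qedd}{\hfill\ensuremath{\diamond}}

\begin{document}

\title[The Complexity of Distribution Bisimilarity]{The Complexity of Distribution Bisimilarity\\ via Supports and Minkowski Sums}
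\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probabilistic automaton can be read as a transition system whose states are probability distributions. Bisimilarity on this system is called distribution bisimilarity. It has several decidable variants, which differ mainly in how they treat states that cannot perform an action.

We determine their complexity. We show that the variant of Bonchi, Silva, and Sokolova is $\cEXP$-complete, and we sharpen their theorem on finite bisimulations up-to congruence: for $n$ states, the number of pairs needed in the worst case is $\Theta(2^n/\sqrt n)$. For the variants that observe probability mass, where exponential time and $\coNP$ were the known bounds, we give an algorithm that runs in time $N^{O(\log N)}$ on inputs of size $N$. This is optimal under the Exponential Time Hypothesis. In fact, these variants are polynomial-time Turing equivalent to satisfiability of circuits with $\log^2N$ inputs. The key is an exact classification of the equality problem for Minkowski sums of polytopes.
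\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Probabilistic automata (PA)~\cite{SL94} model systems that make both random and nondeterministic choices. An observer who does not see the current state of such a system knows only a distribution over its states, a \emph{belief state}. The PA then becomes a transformer of belief states, and the natural equivalence is bisimilarity of distributions~\cite{DHR08,FZ14,HKK14,FKS20,BSS21}. Even a finite PA has a continuum of belief states, so it is not obvious how to decide this equivalence, or at what cost.

A definition has to say what happens when only part of a distribution can perform an action. For Bonchi, Silva, and Sokolova~\cite{BSS21}, the whole distribution is blocked. They prove that the resulting relation $\sim_d$ is the behavioural equivalence of a coalgebra on convex algebras. Using a finite generation theorem of Sokolova and Woracek~\cite{SW15}, they show that every bisimilar pair lies in a \emph{finite} bisimulation up-to congruence, and they obtain decidability by enumeration. The argument bounds neither the size of the witness nor the running time.

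The alternative is to let the enabled part move and to observe its mass. We call such variants \emph{quantitative}. They include the relations of Feng and Zhang~\cite{FZ14,FSZ15} and of Hermanns, Kr\v{c}\'al, and K\v{r}et\'insk\'y~\cite{HKK14}. The latter authors give an exponential-time algorithm and ask for the precise complexity. Fijalkow, Kiefer, and Shirmohammadi~\cite{FKS20} prove a $\coNP$ upper bound for labelled Markov decision processes (MDPs). Polynomial time suffices when there is no nondeterminism~\cite{DHR08}, or when one of the two systems is a Markov chain~\cite{FKS20}. To our knowledge, these are the best bounds so far.

In this paper we settle the complexity in both cases. We first observe that $\sim_d$ depends only on the supports of the distributions. This leads to an exponential-time algorithm, and we prove that the problem is $\cEXP$-complete. It also turns the finiteness theorem of~\cite{BSS21} into a sharp bound: for $n$ states, $O(2^n/\sqrt n)$ pairs always suffice, and $\Omega(2^n/\sqrt n)$ pairs can be necessary.

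For the quantitative variants one might expect either a polynomial-time algorithm or $\coNP$-completeness. Under the Exponential Time Hypothesis (ETH), neither holds. We decide all of them in time $N^{O(\log\Delta)}$, where $N$ is the input size and $\Delta$ bounds the number of transitions leaving a state. This is polynomial for bounded $\Delta$, and $N^{O(\log N)}$ in general. Conversely, they are hard for computations that guess $O(\log^2N)$ bits, and under Turing reductions they have exactly this power. It follows that time $N^{o(\log N)}$ is impossible under ETH. Table~\ref{tab:results} collects the results.

The geometric problem behind the quantitative bounds is to decide whether two Minkowski sums $P_1+\dots+P_k$ and $Q_1+\dots+Q_l$ of polytopes, given by their vertices, are equal. Neighbouring problems are $\coNP$-hard, such as verifying a sum of polytopes given by facets~\cite{Tiw08}, or deciding containment between sums of segments (see~\cite{FGHS26}). Equality turns out to be easier. We express it as the vanishing of a signed sum of indicator functions of cones, and we test this by a recursion that discards a third of the terms at every step. Inclusion--exclusion gives a matching lower bound.

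Section~\ref{sec:PA} fixes the definitions. Sections~\ref{sec:supp} and~\ref{sec:upto} treat the complexity of $\sim_d$ and the size of its witnesses. Section~\ref{sec:mink} solves the geometric problem, and Section~\ref{sec:quant} applies the solution to the quantitative variants.

\begin{table}
\begin{center}
\def\arraystretch{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Problem & Earlier bound & This paper\\
\midrule
$\sim_d$ & decidable~\cite{BSS21} & $\cEXP$-complete\\
Witness size for $\sim_d$ & finite~\cite{BSS21} & $\Theta(2^n/\sqrt n)$\\
Quantitative, PA & $\cEXP$~\cite{HKK14} & $N^{O(\log N)}$, tight under ETH\\
Quantitative, MDPs & $\coNP$~\cite{FKS20} & $N^{O(\log N)}$, tight under ETH\\
\bottomrule
\end{tabular}
\end{center}
\caption{Bounds for distribution bisimilarity, with $n$ states and input size $N$.}\label{tab:results}
\end{table}

\section{Probabilistic Automata}\label{sec:PA}

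We write $\Dis S$ for the set of distributions over a finite set $S$, and view it as a subset of $\RR^S$. The Dirac distribution on $s$ is $\delta_s$, and the uniform distribution on a nonempty set $X$ is $u_X$. A subdistribution is a nonnegative vector of total mass at most $1$. Sums of sets of vectors are Minkowski sums: $P+Q=\{p+q\mid p\in P,\ q\in Q\}$.

\begin{defi}[Distribution Bisimilarity~\cite{BSS21}]\label{def:d}
A \emph{PA} $M=(S,L,\to)$ consists of finite sets $S$ of states and $L$ of labels, and a finite relation ${\to}\subseteq S\times L\times\Dis S$. Its \emph{belief-state transformer} is the labelled transition system on $\Dis S$ with
\[
\xi\Btr{a}\zeta\quad\text{iff}\quad \zeta\in\sum_{s\in\supp\xi}\xi(s)\con\{\eta\mid s\tr{a}\eta\}.
\]
Bisimilarity on this system is denoted by $\sim_d$.\qedd
\end{defi}

The sum is empty as soon as one state of $\supp\xi$ has no $a$-transition.

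For a relation $R$ on $\Dis S$, let $\bis(R)$ be the set of pairs whose components can match each other's transitions with successors related by $R$. A \emph{congruence} is an equivalence on $\Dis S$ that is closed under componentwise convex combinations, and $\cgr(R)$ is the least congruence containing $R$. We call $R$ a \emph{bisimulation up-to} $\cgr$ if $R\subseteq\bis(\cgr(R))$. We use two facts from~\cite[Propositions~6.6 and~7.3]{BSS21}.

\begin{propC}[\cite{BSS21}]\label{prop:BSS}
The relation $\sim_d$ is a congruence. Moreover, $\cgr(\bis(R))\subseteq\bis(\cgr(R))$ for every $R$.\qed
\end{propC}

In particular, if $R$ is a bisimulation up-to $\cgr$, then $\cgr(R)$ is a bisimulation.

To treat the quantitative variants together, we equip PA with outputs and observations.

\begin{defi}[Quantitative Distribution Bisimilarity]\label{def:q}
An \emph{extended PA} $M=(S,L,O,\Pi,\to)$ has a finite set $O$ of outputs, a partition $\Pi$ of $S$, and a finite relation ${\to}\subseteq S\times L\times\Dis(O\times S)$. A PA is the case $|O|=1$ and $\Pi=\{S\}$. For $A\subseteq L$, let $T_A(s)$ be the set of all $\theta$ with $s\tr{a}\theta$ for some $a\in A$. If there is no such $\theta$, let $T_A(s)=\{0\}$. For a subdistribution $\mu$, put
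\[
\Post_A(\mu)=\sum_{s\in S}\mu(s)\con T_A(s)\ \subseteq\ \RR^{O\times S}.
\]
An element $\theta$ of this set is a family of subdistributions $\theta_o=\theta(o,-)$.

Let $\Fam$ be either the family of all singletons of $L$ or the family of all subsets of $L$. A symmetric relation $R$ on subdistributions is an \emph{$\Fam$-bisimulation} if $(\mu,\nu)\in R$ implies:
\begin{enumerate}
\item $\mu(B)=\nu(B)$ for every block $B\in\Pi$;
\item for all $A\in\Fam$ and $\theta\in\Post_A(\mu)$, there is $\theta'\in\Post_A(\nu)$ with $(\theta_o,\theta'_o)\in R$ for all $o\in O$.
\end{enumerate}
The largest $\Fam$-bisimulation is denoted by $\sim_\Fam$.\qedd
\end{defi}

\begin{exa}\label{ex:variants}
The following relations are instances of Definition~\ref{def:q}.
\begin{enumerate}
\item Singletons and $|O|=1$ give the bisimilarity of~\cite{FZ14,FSZ15}. The partition groups the states by their atomic propositions, and the missing mass of a subdistribution is the mass of their dead state. For $\Pi=\{S\}$ this is the subdistribution counterpart of $\sim_d$.
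\item All subsets, on a PA, give the bisimilarity of~\cite{HKK14}. Here transitions with labels in $A$ are combined convexly, as in the algorithm of that paper. Its authors compare the masses that can move under $A$ and then normalise the successors. This makes no difference, because $\sim_\Fam$ is invariant under scaling by Proposition~\ref{prop:linear}.
\item If $|L|=1$, $\Pi=\{S\}$, and every state has a transition, we obtain the labelled MDPs of~\cite{FKS20} and their bisimilarity. Their labels are our outputs.
\end{enumerate}
\end{exa}

In decision problems, all probabilities are rational and written in binary. We write $N$ for the size of the input, $n$ for the number of states, and $m$ for the number of transitions. We let $\Delta\ge2$ be a bound on the number of transitions leaving a state.

The class $\bP$~\cite{KF80,DT90} consists of the languages accepted by nondeterministic polynomial-time machines that make $O(\log^2N)$ binary choices. It lies between $\cP$ and $\cNP$, and its members are decidable in time $N^{O(\log N)}$. The consequence of ETH~\cite{IP01} that we use is that satisfiability of 3-CNF formulas with $v$ variables cannot be decided in time $2^{o(v)}$.

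\section{From Belief States to Supports}\label{sec:supp}

All that Definition~\ref{def:d} observes about a distribution is which labels it enables. As a result, the belief-state transformer has a finite quotient.

\begin{defi}
The \emph{support system} of a PA has the nonempty subsets of $S$ as states. It has a transition $X\Str{a}Y$ if $Y=\bigcup_{s\in X}Y_s$, where each $Y_s$ is the union of the supports of one or more $a$-transitions of $s$.\qedd
\end{defi}

\begin{prop}\label{prop:supp}
We have $\xi\sim_d\zeta$ if and only if $\supp\xi$ and $\supp\zeta$ are bisimilar in the support system.
\end{prop}

\begin{proof}
The support of a convex combination with positive coefficients is the union of the supports. Hence $\{\supp\xi'\mid\xi\Btr{a}\xi'\}=\{Y\mid\supp\xi\Str{a}Y\}$. So the graph of $\supp$ is a bisimulation between the two systems, and every distribution is bisimilar to its support.
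\end{proof}

We therefore write $\sim_d$ also for bisimilarity of sets.

\begin{exa}
Take three states $x,y,z$ with transitions $x\tr{a}\delta_x$ and $y\tr{a}\delta_z$. The distributions $\frac12\delta_x+\frac12\delta_y$ and $\frac13\delta_x+\frac23\delta_y$ have the same support, so they are related by $\sim_d$. They are not related by $\sim_\Fam$, since the masses that survive two steps are $\frac12$ and $\frac13$.
\end{exa}

The subset construction cannot be avoided. To show this we encode an alternating machine, as is done for products of transition systems in~\cite{LS00}, and use the defender's forcing technique of~\cite{JS08}. The extra difficulty here is convexity, which lets either player take several transitions at once.

\begin{thm}\label{thm:exp}
The relation $\sim_d$ is decidable in time $2^{O(n)}N^{O(1)}$. Deciding it is $\cEXP$-complete, even for Dirac distributions and a fixed set of labels.
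\end{thm}

\begin{proof}
We have $X\Str{a}Y$ exactly when every $s\in X$ has an $a$-transition with support inside $Y$, and the supports of all such transitions cover $Y$. So the support system can be built in time $2^{O(n)}N^{O(1)}$. Bisimilarity on a finite system is decidable in polynomial time, which gives the upper bound.

\emph{The reduction.} Alternating polynomial space equals $\cEXP$~\cite{CKS81}. By padding, there is a fixed alternating Turing machine with an $\cEXP$-complete language that uses only the $r$ cells holding its input and end markers. Its states are existential, universal, or halting, and the halting states are $q_+$ and $q_-$. For a non-halting state $q$, a symbol $\gamma$, and $i\in\{0,1\}$, the \emph{instruction} $\tau=(q,\gamma,i)$ determines a new state $q'$, a new symbol $\gamma'$, and a head move $d\in\{-1,0,1\}$. The accepting configurations form the least set that contains the configurations in state $q_+$, the existential ones with an accepting successor, and the universal ones whose two successors are accepting.

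We regard the tape as circular and number its cells by $\ZZ_r$, relative to the head. A tape content is then a set $T$ of pairs $(k,\beta)$, with one symbol $\beta$ for each $k\in\ZZ_r$.

The PA has all pairs $(k,\beta)$ as \emph{tape states}. It also has states $x_q,y_q$ for every $q$, and $z_q,z_q^0,z_q^1$ for universal $q$. Its labels are the instructions, $\mathit{go}$, and $\mathit{acc}$. The following transitions all lead to Dirac distributions, and $\tau=(q,\gamma,i)$, $q'$, $\gamma'$, $d$ are as above.
\begin{itemize}
\item $(0,\gamma)\tr{\tau}(-d,\gamma')$, and $(k,\beta)\tr{\tau}(k-d,\beta)$ for all $k\ne0$ and all $\beta$. Every tape state has a $\mathit{go}$-loop and an $\mathit{acc}$-loop.
\item For existential $q$: $x_q\tr{\tau}x_{q'}$ and $y_q\tr{\tau}y_{q'}$.
\item For universal $q$: the state $x_q$ has $\mathit{go}$-transitions to $z_q$, $z_q^0$, and $z_q^1$, and the state $y_q$ has $\mathit{go}$-transitions to $z_q^0$ and $z_q^1$. Moreover,
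\[
z_q\tr{\tau}x_{q'},\qquad z_q^i\tr{\tau}y_{q'},\qquad z_q^{1-i}\tr{\tau}x_{q'}.
\]
\item The state $x_{q_+}$ has an $\mathit{acc}$-loop.
\end{itemize}
A tape content $T$ enables $\tau$ exactly when the scanned symbol is $\gamma$. Its unique $\tau$-successor is then the updated content $T'$. We claim that $(q,T)$ is accepting if and only if $T\cup\{x_q\}\not\sim_dT\cup\{y_q\}$.

\emph{Accepting configurations.} We show by induction on acceptance that $T\cup\{x_q\}\not\sim_dY$ for \emph{every} $Y\supseteq T\cup\{y_q\}$. If $q=q_+$, only the first set enables $\mathit{acc}$. If $q$ is existential, let $\tau$ lead to an accepting configuration $(q',T')$. The first set moves by $\tau$ to $T'\cup\{x_{q'}\}$. Any answer of $Y$ contains $T'\cup\{y_{q'}\}$, so the induction hypothesis applies.

If $q$ is universal, the first set moves by $\mathit{go}$ to $T\cup\{z_q\}$. Any answer of $Y$ contains $T\cup\{z_q^i\}$ for some $i$. The set $T\cup\{z_q\}$ now moves by the enabled instruction $(q,\gamma,i)$ to $T'\cup\{x_{q'}\}$. Any answer contains $T'\cup\{y_{q'}\}$, and again the induction hypothesis applies.

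\emph{Non-accepting configurations.} Let $R$ consist of
\begin{itemize}
\item the pairs $(T\cup\{x_q\},T\cup\{y_q\})$ such that $(q,T)$ is not accepting, and
\item the pairs $(T\cup\{z_q\},T\cup\{z_q^j\})$ such that $q$ is universal and successor $j$ of $(q,T)$ is not accepting.
\end{itemize}
Let $\hat R$ consist of the identity and all pairs $(X\cup Z,Y\cup Z)$ with $(X,Y)\in R$ and $Z\subseteq S$. For nonempty $X$ and $Z$, the $a$-successors of $X\cup Z$ are exactly the unions of an $a$-successor of $X$ and one of $Z$. Hence $\hat R$ is a bisimulation, provided that the pairs of $R$ can match each other's transitions within $\hat R$.

Consider a pair of the first kind. If $q=q_-$, neither side has a transition. If $q$ is existential, both sides enable the same two instructions, and these lead to pairs of $R$. Let $q$ be universal, with successor $j$ not accepting. Only $\mathit{go}$ is enabled. A move to $T\cup U$, where $U\subseteq\{z_q^0,z_q^1\}$, is copied by the other side. A move to $T\cup U\cup\{z_q\}$ is answered by $T\cup U\cup\{z_q^j\}$, which gives a pair of $\hat R$.

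For a pair of the second kind, the instruction with index $j$ leads to a pair of the first kind, and the other enabled instruction leads to equal sets. This proves the claim.

Finally, for the initial configuration $(q,T)$, add two states with single $\mathit{go}$-transitions to $u_{T\cup\{x_q\}}$ and $u_{T\cup\{y_q\}}$, respectively. They are bisimilar if and only if the input is not accepted. As $\cEXP$ is closed under complement, hardness follows.
\end{proof}

\section{The Size of Bisimulations Up-To Congruence}\label{sec:upto}

We now make the finite witnesses of~\cite[Corollary~7.7]{BSS21} explicit. A quadratic number of pairs is enough to forget the probabilities.

\begin{lem}\label{lem:R0}
Let $R_0=\{(\frac12\delta_s+\frac12\delta_t,\ \frac13\delta_s+\frac23\delta_t)\mid s\ne t\}$. Then $\cgr(R_0)$ relates any two distributions with the same support.
\end{lem}

\begin{proof}
Suppose that $\xi(s),\xi(t)\ge\varepsilon$ and $0<\lambda\le\varepsilon$. Then $\xi=\lambda(\frac12\delta_s+\frac12\delta_t)+(1-\lambda)\eta$ for some distribution $\eta$. So $\xi$ is related to $\xi+\frac\lambda6(\delta_t-\delta_s)$. In other words, we may transfer any mass up to $\varepsilon/6$ from $s$ to $t$.

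Let $\xi$ have support $X$, with all nonzero weights at least $2\varepsilon$. Any $\zeta$ with support $X$ and $\|\xi-\zeta\|_1\le\varepsilon/6$ is reached from $\xi$ by finitely many such transfers, from states with a surplus to states with a deficit. Thus the classes of $\cgr(R_0)$ partition the set of distributions with support $X$ into relatively open subsets. This set is connected, so it lies in one class.
\end{proof}

By Propositions~\ref{prop:BSS} and~\ref{prop:supp}, bisimilarity of sets is preserved by unions. Hence the union $\overline X$ of all sets bisimilar to $X$ is the largest set in the class of $X$. By induction on size, call a nonempty set $X$ \emph{critical} if $X\ne\overline X$ and $\overline Y\subseteq X$ for every critical $Y\subsetneq X$. These are the pseudo-closed sets of Guigues and Duquenne~\cite{GD86}. We count them with a random chain, in the manner of Lubell~\cite{Lub66}.

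\begin{lem}\label{lem:critical}
There are $O(2^n/\sqrt n)$ critical sets.
\end{lem}

\begin{proof}
Let $t=\lfloor3n/4\rfloor$. By Hoeffding's inequality, at most $2^ne^{-n/8}$ sets have more than $t$ elements. For each critical $X$ with $|X|\le t$, choose $s_X\in\overline X\setminus X$. Order $S$ uniformly at random. Let $E_X$ be the event that the first $|X|$ states form $X$ and that $s_X$ is not among the first $t$ states. Its probability is
\[
\binom{n}{|X|}^{-1}\frac{n-t}{n-|X|}\ \ge\ \frac14\binom{n}{\lfloor n/2\rfloor}^{-1}.
\]
These events are disjoint. Indeed, if $E_X$ and $E_Y$ both occur with $X\ne Y$, we may assume $X\subsetneq Y$. Then $s_X\in\overline X\subseteq Y$, so $s_X$ is among the first $t$ states, a contradiction. Hence at most $4\binom{n}{\lfloor n/2\rfloor}$ critical sets have at most $t$ elements.
\end{proof}

\begin{thm}\label{thm:size}
In a PA with $n$ states, every pair $\xi\sim_d\zeta$ lies in a bisimulation up-to $\cgr$ with $O(2^n/\sqrt n)$ pairs. For every $n\ge4$, there are a PA with $n$ states and three labels and a pair $\xi\sim_d\zeta$ for which $\frac12\binom{n}{\lfloor n/2\rfloor}=\Omega(2^n/\sqrt n)$ pairs are necessary.
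\end{thm}

\begin{proof}
For the upper bound, take
\[
R=\{(\xi,\zeta)\}\cup R_0\cup\{(u_Y,u_{\overline Y})\mid Y\text{ critical}\},
\]
and write $\equiv$ for $\cgr(R)$. By Propositions~\ref{prop:BSS} and~\ref{prop:supp}, we have ${\equiv}\subseteq{\sim_d}$. If $X\ne\overline X$, then some critical $Y\subseteq X$ satisfies $\overline Y\not\subseteq X$: either a proper subset does, or $X$ itself is critical. By Lemma~\ref{lem:R0},
\[
u_X\ \equiv\ \tfrac12u_X+\tfrac12u_Y\ \equiv\ \tfrac12u_X+\tfrac12u_{\overline Y}\ \equiv\ u_{X\cup\overline Y}.
\]
The set $X\cup\overline Y$ is strictly larger than $X$ and lies in the same class. Repeating the step gives $u_X\equiv u_{\overline X}$. Together with Lemma~\ref{lem:R0} and Proposition~\ref{prop:supp}, this yields ${\equiv}={\sim_d}$. Therefore $R\subseteq{\sim_d}=\bis(\sim_d)=\bis(\cgr(R))$, and Lemma~\ref{lem:critical} bounds the size of $R$.

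For the lower bound, let $S=\{1,\dots,n\}$ and $h=\lfloor n/2\rfloor$. The labels $a$ and $b$ act deterministically, as two permutations that generate the symmetric group. The label $c$ is a loop on the states $1,\dots,h-1$ and is disabled elsewhere.

All sets with at least $h$ elements are bisimilar, since they enable exactly $a$ and $b$ and keep their size. On the other hand, a set with fewer than $h$ elements is bisimilar only to itself. To see this, let $|X|<h$ and $Y\not\subseteq X$. Some permutation maps $X$ into $\{1,\dots,h-1\}$ and an element of $Y\setminus X$ outside it. After the corresponding word, the image of $X$ enables $c$ and the image of $Y$ does not. If $Y\subsetneq X$, exchange the roles of $X$ and $Y$.

Let $R$ be a bisimulation up-to $\cgr$ that contains the bisimilar pair $(u_{\{1,\dots,h\}},u_S)$. Then $\cgr(R)$ is a bisimulation, so it contains $(u_X,u_S)$ for every $X$ with $|X|=h$. Suppose that such an $X$ is not the support of a component of any pair in $R$. As $R\subseteq{\sim_d}$, the previous paragraph shows that every $(\eta,\eta')\in R$ satisfies
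\[
\supp\eta\subseteq X\iff\supp\eta'\subseteq X.
\]
This condition defines a congruence, so it holds throughout $\cgr(R)$. But it fails for $(u_X,u_S)$. Hence all $\binom nh$ sets of size $h$ occur in $R$, and each pair accounts for at most two of them.
\end{proof}

\section{Equality of Minkowski Sums}\label{sec:mink}

In the quantitative variants the weights matter, and comparing the successors of two belief states means comparing two Minkowski sums. The \emph{support function} of a nonempty finite set $P\subseteq\RR^d$ is $h_P(x)=\max_{p\in P}\ip px$. It determines $\con P$, and it turns Minkowski sums into sums of functions. So we have to decide whether a linear combination of support functions vanishes.

\begin{exa}
It is not enough to match the summands. For instance,
\begin{multline*}
\max(x_1,x_2,x_3)+\max(x_1+x_2,\,x_1+x_3,\,x_2+x_3)\\
=\max(x_1,x_2)+\max(x_1,x_3)+\max(x_2,x_3),
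\end{multline*}
because both sides are twice the largest coordinate plus the second largest. Geometrically, the same hexagon is a sum of two triangles and a sum of three segments.
\end{exa}

\subsection{Signed Sums of Cones}

Fix a finite set $\Lambda$ of nonzero rational linear forms on $\RR^d$, closed under negation.

\begin{defi}
A \emph{region} is a nonempty subset of $\RR^d$ obtained by prescribing the signs ($+$, $0$, or $-$) of some forms in $\Lambda$. A form is \emph{live} on a region $K$ if it is not identically zero on $K$. A \emph{chamber} of $K$ is a region obtained from $K$ by prescribing, in addition, a nonzero sign for every live form in $\Lambda$.

For $C\subseteq\Lambda$, let $\chi_C(x)$ be $1$ if all forms in $C$ are positive at $x$, and $0$ otherwise. A \emph{signed sum} with $t$ terms is an expression $f=\sum_{i=1}^tw_i\chi_{C_i}$, where the $w_i$ are rational vectors of a common dimension.\qedd
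\end{defi}

A signed sum is constant on each chamber $G$, and we write $f(G)$ for its value. A region is convex and open in its linear span. We always represent it by its sign conditions. Nonemptiness can then be tested in polynomial time by linear programming. A chamber of a region can also be found in polynomial time, by giving the live forms feasible nonzero signs one after another.

We need two elementary facts about hyperplane arrangements. Let $\ell$ be live on $K$, and suppose that $K_\ell=K\cap\{\ell=0\}$ is nonempty. The forms that are live on $K$ but not on $K_\ell$ are those that agree on $K$ with a nonzero multiple of $\ell$. First, each chamber $W$ of $K_\ell$ lies between two \emph{adjacent} chambers $W^+$ and $W^-$ of $K$. On these, $\ell$ is positive and negative, respectively, and the forms live on $K_\ell$ have the same signs as on $W$. Second, any two chambers of $K$ are linked by a sequence of adjacent chambers of $K$, as one sees by following a generic segment between them.

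The next proposition is the core of the upper bound. As in the dualisation algorithm of Fredman and Khachiyan~\cite{FK96}, we branch on constraints that occur frequently. For the constraints that occur rarely, we pass instead to the jump of $f$ across their boundary.

\begin{prop}\label{prop:search}
Let $f$ be a signed sum with $|C_i|\le\Delta$ for all $i$, where $\Delta\ge2$, and let $N$ be the size of $(\Lambda,f)$. Call a chamber $G$ of $\RR^d$ with $f(G)\ne0$ a solution.
\begin{enumerate}
\item There is a nondeterministic polynomial-time procedure with $O(\log^2N)$ binary choices such that every successful run returns a solution, and some run succeeds if a solution exists.
\item One can find a solution, or establish that there is none, in deterministic time $N^{O(\log\Delta)}$.
\end{enumerate}
\end{prop}

\begin{proof}
We describe a procedure $\textsc{Search}(K,f)$ that looks for a chamber of the region $K$ on which $f$ is nonzero. It maintains the invariant that all forms occurring in $f$ are live on $K$. The first call has $K=\RR^d$.

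Let $f$ have $t$ terms. If $t=0$, the procedure fails. Otherwise, say that term $i$ \emph{requires} a live form $\ell\in\Lambda$ if some form in $C_i$ agrees on $K$ with a positive multiple of $\ell$. Call $\ell$ \emph{heavy} if at least $t/3$ terms require it, and put
\[
K^*=\{x\in K\mid\ell(x)>0\text{ for all heavy }\ell\}.
\]
The procedure chooses one of the following options. It fails if the set named in the option is empty, or if the recursive call fails.
\begin{itemize}
\item[(a)] Choose a heavy form $\ell$. Delete from $f$ the terms that require $\ell$, and return the result of \textsc{Search} on $K\cap\{\ell<0\}$ and the remaining sum.
\item[(b)] Compute one chamber $G_0$ of $K^*$. Return it if $f(G_0)\ne0$, and fail otherwise.
\item[(c)] Choose a live form $\ell$ such that neither $\ell$ nor $-\ell$ is heavy, and pass to $K_\ell$. Let $C_i'$ consist of the forms in $C_i$ that are live on $K_\ell$. Let $\epsilon_i=1$ if term $i$ requires $\ell$ but not $-\ell$, let $\epsilon_i=-1$ if it requires $-\ell$ but not $\ell$, and let $\epsilon_i=0$ otherwise. Put
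\[
\partial_\ell f=\sum_{i\,:\,\epsilon_i\ne0}\epsilon_iw_i\chi_{C_i'}.
\]
Compute $W=\textsc{Search}(K_\ell,\partial_\ell f)$, and return one of $W^+,W^-$ on which $f$ is nonzero.
\end{itemize}
Both recursive calls preserve the invariant, and both have at most $2t/3$ terms.

\emph{Soundness.} In (a) and (b), the smaller region is open in $K$, so its chambers are chambers of $K$. The terms deleted in (a) vanish on $K\cap\{\ell<0\}$. In (c), write $\chi_{C_i}=\chi_{C_i'}\chi_{C_i\setminus C_i'}$. The first factor has the same value on $W$, $W^+$, and $W^-$. The value of the second factor on $W^+$ minus its value on $W^-$ is $\epsilon_i$. Hence, for every chamber $W$ of $K_\ell$,
\begin{equation}\label{eq:jump}
f(W^+)-f(W^-)=\partial_\ell f(W).
\end{equation}
So if the right-hand side is nonzero, $f$ is nonzero on $W^+$ or on $W^-$.

\emph{Completeness.} Suppose that $f(G)\ne0$ for a chamber $G$ of $K$. We show by induction on $t$ that some run succeeds. If a heavy form is negative on $G$, then (a) can succeed with this form. Otherwise $G\subseteq K^*$. If (b) fails, then $f(G_0)=0\ne f(G)$. So $f$ takes different values on two adjacent chambers $W^+,W^-$ of $K^*$, where $W$ is a chamber of $K^*\cap\{\ell=0\}$ for some live $\ell$. Since $\ell$ has a zero in $K^*$, neither $\ell$ nor $-\ell$ is heavy. Moreover, $W$ is a chamber of $K_\ell$, and $\partial_\ell f(W)\ne0$ by~\eqref{eq:jump}. Thus (c) can succeed.

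\emph{Cost.} All regions are given by sign conditions on $\Lambda$, and all coefficients are original ones up to sign. So each call takes time polynomial in $N$, apart from recursion. A call has at most $2|\Lambda|+1$ options. If the first call has $t$ terms, then calls with at least one term have depth at most $\log_{3/2}t$. This proves~(1).

For (2), we try all options. In (a) we identify forms that are positive multiples of each other on $K$, and in (c) forms that are nonzero multiples of each other on $K$. Consider a call with $t$ terms. It has at most $3\Delta$ heavy forms, so its children of type (a) have at most $2\Delta t$ terms in total. Each term survives in at most $\Delta$ children of type (c). Hence the total number of terms grows by a factor of at most $3\Delta$ from one level of the recursion to the next. Starting from $t$ terms, there are therefore at most $\sum_{j\le\log_{3/2}t}(3\Delta)^jt=N^{O(\log\Delta)}$ calls with at least one term. Each of them makes at most $2|\Lambda|$ calls without terms, which fail at once.
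\end{proof}

We return to polytopes. A tuple $(p_1,\dots,p_n)\in P_1\times\dots\times P_n$ is \emph{extremal} if there is a nonempty open set of vectors $x$ on which $h_{P_i}(x)=\ip{p_i}x$ for all $i$.

\begin{cor}\label{cor:extremal}
Let $P_1,\dots,P_n\subseteq\QQ^d$ be nonempty sets with at most $\Delta$ elements each, and let $c\in\QQ^n$. The function $\sum_ic_ih_{P_i}$ is not identically zero if and only if some extremal tuple has $\sum_ic_ip_i\ne0$. One can search for such a tuple within both bounds of Proposition~\ref{prop:search}.
\end{cor}

\begin{proof}
For $p\in P_i$, let $C_{i,p}$ be the set of forms $\ip{p-q}{-}$ with $q\in P_i\setminus\{p\}$. Let $\Lambda$ be the union of these sets, and put
\[
f=\sum_{i=1}^n\sum_{p\in P_i}c_i\,p\,\chi_{C_{i,p}}.
\]
On a chamber $G$ of $\RR^d$, each $P_i$ has a unique maximiser $p_i$. These form an extremal tuple, $f(G)=\sum_ic_ip_i$, and $\sum_ic_ih_{P_i}(x)=\ip{f(G)}x$ for $x\in G$. The union of the chambers is dense and support functions are continuous. So if the function is not identically zero, then $f(G)\ne0$ for some $G$, and Proposition~\ref{prop:search} finds such a chamber. Conversely, an extremal tuple with $\sum_ic_ip_i\ne0$ makes the function agree with a nonzero linear form on an open set.
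\end{proof}

\subsection{From Circuits to Minkowski Sums}

For the lower bound, we describe the satisfying assignments of a circuit by $k$ strict inequalities between support functions. Inclusion--exclusion then combines them into one equation with $2^k$ terms. The grouping of inputs into blocks is a standard device in limited nondeterminism, see~\cite{ADF95}.

\begin{prop}\label{prop:circuit}
Let $\mathcal C$ be a Boolean circuit with $k^2$ inputs, $k\ge1$. In time polynomial in $|\mathcal C|+2^k$, one can construct nonempty finite sets $P_J\subseteq\ZZ^d$, for $J\subseteq\{1,\dots,k\}$, such that $\mathcal C$ is unsatisfiable if and only if
\begin{equation}\label{eq:evenodd}
\sum_{|J|\text{ even}}\con P_J=\sum_{|J|\text{ odd}}\con P_J.
\end{equation}
All vectors in these sets have entries at least $-1$ and coordinate sum $1$.
\end{prop}

\begin{proof}
We may assume that all gates are binary NAND gates. Split the inputs into $k$ blocks of $k$ bits. We introduce an \emph{atom} $\mathsf B_{j,u}$ for each block $j$ and each $u\in\{0,1\}^k$, meaning that block $j$ has value $u$. We also introduce an atom $\mathsf W_{g,e}$ for each input or gate $g$ and each bit $e$, meaning that $g$ has value $e$. Let $\bot$ be the atom saying that the output is $0$. A \emph{rule} is a triple $(p,q,r)$ of atoms, read as ``$p$ and $q$ imply $r$'', of one of two forms:
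\begin{itemize}
\item $(\mathsf B_{j,u},\mathsf B_{j,u},\mathsf W_{g,u_i})$, where $g$ is the $i$-th input of block $j$;
\item $(\mathsf W_{g_1,e_1},\mathsf W_{g_2,e_2},\mathsf W_{g,1-e_1e_2})$, where the gate $g$ reads $g_1$ and $g_2$.
\end{itemize}
Let $\RR^d$ have one unit vector $\mathbf e_p$ for each atom $p$. For $1\le j\le k$, put
\begin{gather*}
Q_0=\{\mathbf e_\bot\}\cup\{\mathbf e_p+\mathbf e_q-\mathbf e_r\mid(p,q,r)\text{ a rule}\},\\
Q_j=\{\mathbf e_{\mathsf B_{j,u}}\mid u\in\{0,1\}^k\},\qquad P_J=Q_0\cup\bigcup_{j\in J}Q_j.
\end{gather*}
Write $h_j=h_{Q_j}$. We claim that $\mathcal C$ is satisfiable if and only if some $x\in\RR^d$ satisfies
\begin{equation}\label{eq:above}
h_j(x)>h_0(x)\quad\text{for all }j=1,\dots,k.
\end{equation}

Assume~\eqref{eq:above}, and let $t=h_0(x)$. For each block $j$, choose a value $u$ with $x_{\mathsf B_{j,u}}>t$. This defines an assignment. Every rule satisfies $x_r\ge x_p+x_q-t$, so $x_p,x_q>t$ implies $x_r>t$. By induction along the circuit, $x_r>t$ for every atom $r$ that is true under the assignment. As $x_\bot\le t$, the output is $1$.

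Conversely, fix a satisfying assignment. Give the atoms $\mathsf B_{j,u}$ level $0$, and give $\mathsf W_{g,e}$ level one more than the depth of $g$, where inputs have depth $0$. Let $D$ be the largest level. On level $0$, put $x_p=1$ if $p$ is true and $x_p=1-2^D$ if $p$ is false. Every other atom $r$ is the conclusion of at least one rule, and the premises of these rules have lower levels. Let $x_r$ be the maximum of $x_p+x_q$ over the rules $(p,q,r)$. A rule with a false conclusion has a false premise. So, by induction, an atom $r$ of level $i$ has $x_r\le2^i$, and $x_r\le2^i-2^D$ if it is false. In particular $x_\bot\le0$. Hence $h_0(x)\le0<1\le h_j(x)$ for all $j\ge1$, which proves the claim.

Now put $a_j=\max(0,h_j(x)-h_0(x))$. Then $h_{P_J}(x)=h_0(x)+\max_{j\in J}a_j$, where the empty maximum is $0$. Inclusion--exclusion gives
\[
\sum_J(-1)^{|J|}h_{P_J}(x)=\sum_J(-1)^{|J|}\max_{j\in J}a_j=-\min_{1\le j\le k}a_j.
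\]
This is nonzero exactly when~\eqref{eq:above} holds. The left-hand side is the difference of the support functions of the two sides of~\eqref{eq:evenodd}.
\end{proof}

\begin{thm}\label{thm:mink}
Deciding whether two Minkowski sums of polytopes are different, each summand being given as the convex hull of a list of rational points, is $\bP$-complete under polynomial-time many-one reductions.
\end{thm}

\begin{proof}
Membership is Corollary~\ref{cor:extremal} with coefficients $\pm1$. For hardness, fix a language in $\bP$. From a word of length $N$ we can compute in polynomial time a circuit whose inputs are the nondeterministic choices, and which is satisfiable exactly when the word is accepted. After adding unused inputs, it has $k^2$ inputs with $k=O(\log N)$. So the construction of Proposition~\ref{prop:circuit} takes polynomial time.
\end{proof}

\section{From Minkowski Sums to Belief-State Transformers}\label{sec:quant}

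Fix an extended PA and one of the two families $\Fam$. We first recall that $\sim_\Fam$ is given by linear equations. This is due to~\cite{HKK14,FKS20} for their models, and we include a short proof for Definition~\ref{def:q}.

For $x\in\RR^{O\times S}$ and $A\subseteq L$, define $H_A(x)\in\RR^S$ by $H_A(x)(s)=h_{T_A(s)}(x)$. Then
\begin{equation}\label{eq:dual}
\ip\mu{H_A(x)}=\max\{\ip\theta x\mid\theta\in\Post_A(\mu)\}.
\end{equation}
For a subspace $U\subseteq\RR^S$, let $U^O$ be the space of all $x$ whose components $x_o$ lie in $U$. Call $U$ \emph{stable} if it contains the indicator vectors of the blocks of $\Pi$ and $H_A(U^O)\subseteq U$ for all $A\in\Fam$. Intersections of stable subspaces are stable, so there is a least stable subspace $V$.

\begin{prop}\label{prop:linear}
We have $\mu\sim_\Fam\nu$ if and only if $\mu-\nu$ is orthogonal to $V$.
\end{prop}

\begin{proof}
Let $U$ be the space of all $v$ such that $\ip\mu v=\ip\nu v$ whenever $\mu\sim_\Fam\nu$. It contains the indicator vectors of the blocks. If $x\in U^O$, then successors $\theta,\theta'$ that match as in Definition~\ref{def:q} satisfy $\ip\theta x=\ip{\theta'}x$. So $H_A(x)\in U$ by~\eqref{eq:dual}. Thus $U$ is stable and $V\subseteq U$.

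Conversely, let $R$ relate $\mu$ and $\nu$ when $\mu-\nu$ is orthogonal to $V$. Such a pair gives equal masses to each block. By~\eqref{eq:dual} and stability, the orthogonal projections of $\Post_A(\mu)$ and $\Post_A(\nu)$ to $V^O$ have the same support function. They are polytopes, so they are equal. Hence each $\theta\in\Post_A(\mu)$ has a partner $\theta'\in\Post_A(\nu)$ such that every $\theta_o-\theta'_o$ is orthogonal to $V$. So $R$ is an $\Fam$-bisimulation.
\end{proof}

If $\Fam$ consists of all subsets of $L$, stability involves exponentially many sets of labels. Only the small ones matter. The proof uses a familiar argument from zero testing of sparse polynomials~\cite{CDGK91}.

\begin{lem}\label{lem:labels}
Let $c\in\RR^S$ and $x\in\RR^{O\times S}$, and let $A\subseteq L$ be inclusion-minimal with $\ip c{H_A(x)}\ne0$. Then $1\le|A|\le\log_2(m+1)$, and some state enables all labels of $A$.
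\end{lem}

\begin{proof}
Since $H_\emptyset(x)=0$, the set $A$ is nonempty. List the transitions of each state $s$ in order of decreasing value $\ip\theta x$. Let $v_{s,j}$ be the value of the $j$-th transition, and let $B_{s,j}$ be the set of labels of the first $j$ transitions. Take a variable $y_a$ for each label, write $y^B=\prod_{a\in B}y_a$, and put
\[
\Phi(y)=\sum_{s\in S}c_s\sum_{j\ge1}v_{s,j}\bigl(y^{B_{s,j-1}}-y^{B_{s,j}}\bigr).
\]
This multilinear polynomial has at most $m+1$ monomials. Given $A'\subseteq L$, set $y_a=0$ for $a\in A'$ and $y_a=1$ otherwise. The bracket is then $1$ if the $j$-th transition is the first with a label in $A'$, and $0$ otherwise. So $\Phi(y)=\ip c{H_{A'}(x)}$.

Now substitute $y_a=1$ for all $a\notin A$. By minimality, the resulting multilinear polynomial vanishes on $\{0,1\}^A$ except at the origin. It is therefore a nonzero multiple of $\prod_{a\in A}(1-y_a)$, which has $2^{|A|}$ monomials. The substitution does not increase the number of monomials, so $2^{|A|}\le m+1$. Moreover, the monomial $y^A$ must come from some $B_{s,j}\supseteq A$.
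\end{proof}

Let $\Fam_0$ consist of the sets in $\Fam$ that satisfy the conclusion of Lemma~\ref{lem:labels}. A member of $\Fam_0$ can be guessed with $O(\log^2N)$ bits. All members can be listed in time $N^{O(\log\Delta)}$, as there are at most $n(\Delta+1)^{\log_2(m+1)}$ of them.

We compute $V$ one vector at a time. Following~\cite{HKK14,FKS20}, each new vector comes from an extremal choice of transitions, which keeps the numbers small. What changes is the way in which this choice is found.

\begin{prop}\label{prop:basis}
A rational basis of $V$, of size polynomial in $N$, can be computed in time $N^{O(\log\Delta)}$. It can also be computed in polynomial time with an oracle in $\bP$.
\end{prop}

\begin{proof}
We maintain linearly independent vectors $v_1,\dots,v_r\in V$, starting with the indicator vectors of the blocks. Let $U$ be their span, and compute a rational basis of $U^\perp$. For $\theta\in\RR^{O\times S}$, define $\hat\theta\in\RR^{O\times\{1,\dots,r\}}$ by $\hat\theta(o,j)=\ip{\theta_o}{v_j}$. Put $P_{A,s}=\{\hat\theta\mid\theta\in T_A(s)\}$. The elements of $U^O$ are the vectors $x(z)$ with components $x(z)_o=\sum_jz(o,j)v_j$, and
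\begin{equation}\label{eq:coords}
H_A(x(z))(s)=h_{P_{A,s}}(z).
\end{equation}

A \emph{round} searches for a basis vector $c$ of $U^\perp$, a set $A\in\Fam_0$, and an extremal tuple $(p_s)_{s\in S}$ of the sets $P_{A,s}$ with $\sum_sc_sp_s\ne0$. If $U$ is not stable, then $\ip c{H_A(x)}\ne0$ for some basis vector $c$, some $A\in\Fam$, and some $x\in U^O$. By Lemma~\ref{lem:labels} we can take $A\in\Fam_0$; note that a singleton is automatically minimal. By~\eqref{eq:coords} and Corollary~\ref{cor:extremal}, the search then has a solution. So if it has none, $U$ is stable, hence $U=V$, and we stop.

Suppose that the round finds a solution. Choose $(o,j)$ with $\sum_sc_sp_s(o,j)\ne0$, and put
\[
v_{r+1}(s)=p_s(o,j).
\]
This vector is not orthogonal to $c$, so it lies outside $U$. To see that it lies in $V$, consider the linear map $z\mapsto(\ip{p_s}z)_{s\in S}$. By extremality and~\eqref{eq:coords}, it agrees with $H_A(x(z))\in V$ on a nonempty open set. Hence its whole image lies in $V$, and $v_{r+1}$ is the image of a unit vector.

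There are at most $n$ rounds. Let $D$ be the product of the denominators of the transition probabilities. Each $v_{r+1}(s)$ equals $\ip{\theta_o}{v_j}$ for some $\theta\in T_A(s)$. By induction, $v_i$ has entries in $[0,1]$ and $D^iv_i$ is integral. So all data in all rounds have size polynomial in $N$.

The sets $P_{A,s}$ have at most $\Delta$ elements. By Corollary~\ref{cor:extremal}, a round therefore takes deterministic time $N^{O(\log\Delta)}$. It can also be carried out in nondeterministic polynomial time, with $O(\log^2N)$ choices for $c$, $A$, and the tuple together. Given the automaton and $v_1,\dots,v_r$, the question whether a sequence of choices extends to a successful run is thus in $\bP$. With an oracle for it, we find a successful run bit by bit, or learn that there is none.
\end{proof}

For the lower bound, a single nondeterministic step is enough.

\begin{prop}\label{prop:hard}
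From a circuit $\mathcal C$ with $k^2$ inputs one can construct, in time polynomial in $|\mathcal C|+2^k$, an acyclic PA with one label and two states $s,s'$ such that $\mathcal C$ is unsatisfiable if and only if $\delta_s\sim_\Fam\delta_{s'}$. The same holds with a labelled MDP with two outputs in place of the acyclic PA.
\end{prop}

\begin{proof}
Take the sets $P_J\subseteq\ZZ^d$ of Proposition~\ref{prop:circuit}. The PA has one label $a$. Since $A=\emptyset$ imposes no condition, the two choices of $\Fam$ give the same relation.

Start with a chain $z_d\tr{a}z_{d-1}\tr{a}\cdots\tr{a}z_1$ of Dirac transitions. A distribution $\eta$ on the chain evolves deterministically, and after $j$ steps its mass is $\sum_{i>j}\eta(z_i)$. So two distributions on the chain are bisimilar only if they are equal.

For $p\in P_J$, the vector $(p+\mathbf 1)/(d+1)$ is a distribution on the chain, where $\mathbf 1$ is the all-ones vector. Add a state $s_J$ with a transition to each of these distributions. Let $\mu$ and $\nu$ be uniform on the states $s_J$ with $|J|$ even and odd, respectively. Then $\Post_{\{a\}}(\mu)$ and $\Post_{\{a\}}(\nu)$ are the images of the two sides of~\eqref{eq:evenodd} under the injective map $y\mapsto(2^{1-k}y+\mathbf 1)/(d+1)$. Hence $\mu\sim_\Fam\nu$ if and only if~\eqref{eq:evenodd} holds. Finally, add states $s$ and $s'$ with single transitions to $\mu$ and $\nu$.

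For an MDP, let all these transitions emit an output $o$, and give $z_1$ a loop that emits a second output. Following the $o$-components shows, as before, that distinct distributions on the chain are not bisimilar. The rest of the argument is unchanged.
\end{proof}

\begin{thm}\label{thm:main}
Consider the problem of deciding $\mu\sim_\Fam\nu$, either for all extended PA or for one of the three variants of Example~\ref{ex:variants}.
\begin{enumerate}
\item It is solvable in time $N^{O(\log\Delta)}$. In particular, it is solvable in time $N^{O(\log N)}$, and in polynomial time when $\Delta$ is bounded.
\item It is complete for $\cP^{\bP}$ under polynomial-time Turing reductions, and its complement is $\bP$-hard under many-one reductions. In particular, it is in $\cP$ if and only if $\bP=\cP$.
\item Under ETH, it is not solvable in time $N^{o(\log N)}$, and it is neither $\cNP$-hard nor $\coNP$-hard.
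\end{enumerate}
\end{thm}

\begin{proof}
Propositions~\ref{prop:linear} and~\ref{prop:basis} give (1) and membership in $\cP^{\bP}$. Applying Proposition~\ref{prop:hard} to the circuits in the proof of Theorem~\ref{thm:mink} shows that the complement is $\bP$-hard. Hence the problem can replace any oracle in $\bP$, which proves~(2).

For (3), a 3-CNF formula with $v$ variables and no repeated clauses is a circuit of size $O(v^3)$. Take $k=\lceil\sqrt v\rceil$ and add unused inputs. Proposition~\ref{prop:hard} produces, in time $2^{O(\sqrt v)}$, an instance of size $N=2^{O(\sqrt v)}$. An algorithm with running time $N^{o(\log N)}$ would therefore decide satisfiability in time $2^{o(v)}$. If the problem were $\cNP$-hard or $\coNP$-hard, then (1) would decide satisfiability in time $v^{O(\log v)}$. Both conclusions contradict ETH.
\end{proof}

\begin{rem}\label{rem:turing}
There is a reason for the Turing reductions in~(2). Guessing the choices of all rounds in Proposition~\ref{prop:basis} certifies non-bisimilarity, so the $\coNP$ bound of~\cite{FKS20} extends to all the quantitative variants. Many-one completeness for $\cP^{\bP}$ would therefore imply $\bP\subseteq\coNP$.
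\end{rem}

\section{Conclusions and Future Work}\label{sec:conc}

The treatment of blocked probability mass decides the cost of distribution bisimilarity. If one blocked state stops the whole distribution, the probabilities become irrelevant, the problem is $\cEXP$-complete, and proofs up-to congruence need $\Theta(2^n/\sqrt n)$ pairs in the worst case. If the moving mass is observed, the problem reduces to comparing Minkowski sums and takes quasi-polynomial time. By Theorems~\ref{thm:exp} and~\ref{thm:main} and the time hierarchy theorem, the first problem is strictly harder than the second, without any complexity assumption.

One finer question remains open. Inequality of Minkowski sums is in $\bP$, but our procedure for bisimilarity makes up to $n$ successive searches, each depending on the previous ones. We do not know whether quantitative non-bisimilarity is itself in $\bP$. It would also be interesting to see whether Proposition~\ref{prop:search} helps with weak semantics. There, the successor polytopes are described by linear programs rather than by lists of vertices, so our analysis does not apply directly.

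\end{document}
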